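\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}

\newcommand{\disk}{\mathbb{D}}
\newcommand{\ann}{\mathbb{A}}
\newcommand{\cir}{\mathbb{S}^1}
\newcommand{\riem}{\Sigma}
\newcommand{\Dh}{\mathcal{D}_{\mathrm{harm}}}
\newcommand{\Hloc}{H^1_{\mathrm{loc}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A length--area proof of the transmission theorem]{A length--area proof of the transmission theorem for quasicircles on compact Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a quasicircle $\Gamma$ divide a compact Riemann surface into two pieces. Schippers and Staubach proved that every harmonic function of finite Dirichlet energy on one piece shares its conformally non-tangential boundary values with a unique such function on the other, and that this correspondence is bounded.

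We give a short proof, which needs nothing about quasiconformal maps beyond the quasi-invariance of the Dirichlet integral. The boundary values are matched by a length--area argument. This also shows that the two functions have boundary values at exactly the same points of $\Gamma$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a quasicircle $\Gamma$ cuts a compact Riemann surface $R$ into two pieces $\riem_1$ and $\riem_2$, and that $h_1$ is a harmonic function of finite Dirichlet energy on $\riem_1$. Is there a harmonic function $h_2$ on $\riem_2$ with the same boundary values and comparable energy? E.~Schippers and W.~Staubach \cite{SS_transmission} proved that there is exactly one, and named it the \emph{transmission} of $h_1$. The boundary values in their theorem are conformally non-tangential (CNT) limits, taken outside a set of capacity zero. In this paper we give a short proof of their result (Theorem \ref{th:main}). We obtain it in a sharper form: at \emph{every} point of $\Gamma$, if one of $h_1$, $h_2$ has a CNT limit, then the other has the same limit.\\

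The case of the sphere was settled in \cite{SS_sphere} by means of the theorem of S.~Nag and D.~Sullivan \cite{NagSullivan} that quasisymmetries act boundedly on $H^{1/2}(\cir)$ modulo constants. The proof in \cite{SS_transmission} builds on that case. It also uses a decomposition theorem of H.~L.~Royden, the invariance of sets of capacity zero under quasisymmetries, quasiconformal sewing, elliptic estimates for $H^{1/2}$ boundary data, the distortion of Stolz angles by quasiconformal maps, and a comparison of Sobolev traces with non-tangential limits. The same authors later gave a more flexible proof \cite{SS_overfare}, which allows several curves. It is organized around a bounded ``bounce'' operator from a collar to the whole piece, and it too begins by comparing the sets of capacity zero on the two sides. K.~Matsuzaki \cite{Matsuzaki} realizes transmission as a composition operator on a Besov space of the circle. He takes this as the definition of equality of boundary values, and refers to Schippers and Staubach for its compatibility with non-tangential limits. He also reports related work of H.~Shiga, which we have not seen.\\

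It is easy to produce a candidate for $h_2$ with the right energy: reflect $h_1$ across $\Gamma$, cut off, and apply the Dirichlet principle. The difficulty is to identify its CNT limits, since these are defined by a different conformal chart on each side, and the change of charts on $\Gamma$ may be singular with respect to arc length. We avoid comparing the two charts at all. A harmonic function of finite energy has CNT limit $L$ at $p$ precisely when it tends to $L$ along \emph{some} path ending at $p$, and this condition does not refer to a chart. Moreover, a function in $H^1(R)$ which is continuous off $\Gamma$ and tends to $L$ along such a path on one side also does so along a path on the other side. Both statements come from one application of the Cauchy--Schwarz inequality on a half-strip (Lemma \ref{le:length_area}).

As a result, none of the tools listed in the previous paragraph is needed, and in particular the case of the sphere is not assumed. We use only the textbook results stated in Section \ref{se:preliminaries}. The fact that the two sides determine the same sets of capacity zero, which is a prerequisite in \cite{SS_transmission} and \cite{SS_overfare}, comes out here as a corollary.\\

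Several of the ingredients are old. In the plane, estimating energy by a quasiconformal change of variable followed by the Dirichlet principle is a known device; see \cite{NagSullivan}, H.~Wei and M.~Zinsmeister \cite{WeiZinsmeister}, and \cite[Section 2.2]{Matsuzaki}. We use the Dirichlet principle in the form of H.~Weyl's orthogonal projection \cite{Weyl}. Lemma \ref{le:length_area} is a variant of the Courant--Lebesgue lemma \cite{Courant}. The passage from a path to a non-tangential limit is a known theorem of Lindel\"of type, proved for monotone Sobolev functions by J.~Manfredi and E.~Villamor \cite{ManfrediVillamor}; see also \cite{FutamuraMizuta}. Our contribution is to run the length--area argument on a strip which straddles $\Gamma$, and to use this in place of the theory of traces. We have not found the resulting pointwise form of the transmission theorem in the literature.\\

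Functions are complex-valued, and all limits are understood to be finite. The letter $C$ stands for constants which do not depend on the function being estimated.

\section{Preliminaries}\label{se:preliminaries}

\subsection{Quasicircles and collar charts}\label{se:charts}

Throughout, $R$ is a compact Riemann surface and $\Gamma\subset R$ is a Jordan curve whose complement has two components $\riem_1$ and $\riem_2$. We assume that $\Gamma$ is a \emph{quasicircle}. That is, there are a conformal map $\psi$ from a doubly-connected neighbourhood of $\Gamma$ into $\mathbb{C}$ and a $K$-quasiconformal map $f$ of $\mathbb{C}$ such that $\psi(\Gamma)=f(\cir)$.

A \emph{collar} in $\riem_j$ is a doubly-connected domain $A_j\subset\riem_j$ bounded by $\Gamma$ and a Jordan curve in $\riem_j$. It contains all points of $\riem_j$ which are close enough to $\Gamma$. A \emph{collar chart} is a conformal map $\phi_j$ of $A_j$ onto an annulus $\{r_j<|z|<1\}$, under which $\Gamma$ corresponds to $\cir$. By Carath\'eodory's theorem for plane domains bounded by disjoint Jordan curves \cite[Section 15.3]{Conway}, applied in the coordinate $\psi$, it extends to a homeomorphism of $A_j\cup\Gamma$ onto $\{r_j<|z|\le1\}$. Collar charts are obtained, for example, by composing $\psi$ with a Riemann map, or from Green's function as in \cite{SS_transmission}. We fix an \emph{arbitrary} collar chart $\phi_j$ on each side.

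Next we straighten $\Gamma$. For $0<a<1$ set
\[
 \ann=\{a<|z|<1/a\},\qquad \ann_1=\{a<|z|<1\},\qquad \ann_2=\{1<|z|<1/a\}.
\]
Fix $a$ so close to $1$ that $F=\psi^{-1}\circ f$ is defined on $\ann$ and $U=F(\ann)$ lies in $A_1\cup\Gamma\cup A_2$. The sets $F(\ann_1)$ and $F(\ann_2)$ are connected, and their union $U\setminus\Gamma$ meets both $\riem_1$ and $\riem_2$. So, replacing $F(z)$ by $F(1/z)$ if necessary, we have a $K$-quasiconformal map
\[
 F:\ann\to U,\qquad F(\cir)=\Gamma,\qquad F(\ann_j)=U\cap\riem_j\subset A_j .
\]
The same replacement interchanges the two sides, so everything proved below also holds with the indices $1$ and $2$ interchanged.

\subsection{Dirichlet and Sobolev spaces}

Let $\Omega$ be an open subset of $R$ or $\mathbb{C}$. As usual, $H^1(\Omega)$ consists of the functions which are square integrable together with their weak first derivatives; on $R$ we use any fixed smooth conformal metric. The \emph{energy} of $v\in\Hloc(\Omega)$ is the conformally invariant quantity
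\[
 D_\Omega(v)=\iint_\Omega dv\wedge\ast\overline{dv}=\iint_\Omega|\nabla v|^2\,dx\,dy .
\]
The Dirichlet space $\Dh(\Omega)$ is the space of harmonic functions of finite energy, with the semi-norm $D_\Omega^{1/2}$.

We need four elementary facts about Sobolev functions; see \cite[Section 1.1]{Mazya}, \cite[Chapter 9]{Brezis} and \cite{Weyl}.
\begin{enumerate}
\item[(S1)] If $\Omega\subset\mathbb{C}$ and $v\in\Hloc(\Omega)$, then on almost every horizontal or vertical line, $v$ agrees almost everywhere with a locally absolutely continuous function whose derivative is the corresponding partial derivative of $v$.
\item[(S2)] (Poincar\'e inequality.) Let $\Omega$ be $\ann_j$, $\ann$ or $R$. If $v\in\Hloc(\Omega)$ has finite energy, then $v\in H^1(\Omega)$ and $\|v-c\|^2_{L^2(\Omega)}\le C D_\Omega(v)$, where $c$ is the mean of $v$.
\item[(S3)] (Even reflection.) If $v\in H^1(\ann_1)$ is extended to $\ann_2$ by $v(z)=v(1/\bar z)$, then $v\in H^1(\ann)$ and $D_{\ann}(v)=2D_{\ann_1}(v)$.
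\item[(S4)] (Weyl's lemma.) If $v\in H^1(\Omega)$ and $dv$ is orthogonal in $L^2$ to $d\eta$ for all $\eta\in C_c^\infty(\Omega)$, then $v$ agrees almost everywhere with a harmonic function.
\end{enumerate}

Quasiconformality enters only through the following consequence of the chain rule.

\begin{theorem}[{\cite[Section 3.8]{AIM}, \cite[Chapter 14]{HKM}}]\label{th:quasi_invariance}
If $G:\Omega\to\Omega'$ is a $K$-quasiconformal homeomorphism and $v\in\Hloc(\Omega')$, then $v\circ G\in\Hloc(\Omega)$ and $D_\Omega(v\circ G)\le K D_{\Omega'}(v)$. The same holds for $G^{-1}$.
\end{theorem}

Finally, we recall A.~Beurling's theorem on the unit disk and L.~Carleson's converse to it. Capacity always means logarithmic capacity. A Borel set has capacity zero if and only if all its compact subsets do, and in that case it has length zero.

\begin{theorem}[{\cite[Sections 3.2 and 3.4]{Primer}}]\label{th:Beurling}\
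\begin{enumerate}
\item Every $P\in\Dh(\disk)$ has non-tangential limits outside a Borel set of capacity zero in $\cir$, and is the Poisson integral of these limits.
\item If $X\subset\cir$ is compact and has capacity zero, then some $P\in\Dh(\disk)$ has a non-tangential limit at no point of $X$.
\end{enumerate}
\end{theorem}

Part (1) is usually stated for holomorphic functions, and is applied here to the holomorphic and anti-holomorphic parts of $P$, which have square-summable Taylor coefficients. Part (2) is used only in Corollary \ref{co:null}.

\section{Transmission of harmonic functions}

\subsection{Null sets and conformally non-tangential limits}

The following notions are those of \cite{SS_transmission}.

\begin{definition}
A Borel set $I\subset\Gamma$ is \emph{null with respect to $\riem_j$} if $\phi_j(I)$ has capacity zero. A function $h$ on $A_j$ or $\riem_j$ has \emph{CNT limit} $L$ at $p\in\Gamma$ if $h\circ\phi_j^{-1}$ has non-tangential limit $L$ at $\phi_j(p)$.
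\end{definition}

\begin{lemma}\label{le:one_side}
Every $h\in\Dh(\riem_j)$ has CNT limits outside a set which is null with respect to $\riem_j$. If they vanish outside such a set, then $h=0$.
\end{lemma}

\begin{proof}
By the Laurent expansion, $h\circ\phi_j^{-1}=P+Q$, where $P$ is harmonic on $\disk$ and $Q$, which includes the logarithmic term, is harmonic on $r_j<|z|<\infty$. Since $Q$ is smooth across $\cir$, we have $P\in\Dh(\disk)$, and the first claim follows from Theorem \ref{th:Beurling}(1). Under the hypothesis of the second claim, $P$ is the Poisson integral of the continuous function $-Q|_{\cir}$. Hence $h$ tends to $0$ everywhere on $\Gamma$, and $h=0$ by the maximum principle.
\end{proof}

\subsection{Limits along paths}

A \emph{path} is a continuous map $\gamma$ defined on $[0,1)$. Limits along $\gamma$ are taken as the parameter tends to $1$, and $\gamma$ \emph{ends at} $p$ if it tends to $p$. We write $s=t+i\theta$.

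\begin{lemma}\label{le:length_area}
Let $S=\{t+i\theta: t>T,\ \theta\in J\}$, where $J$ is a bounded open interval, and let $S'$ be either $S$ or $S$ with one horizontal line removed. Let $v\in\Hloc(S)$ have finite energy and be continuous on $S'$. Assume that $v\to L$ along a path in $S'$ on which $t\to\infty$. Then
\begin{enumerate}
\item there are $t_n\in(n,n+1)$, defined for all large integers $n$, such that $v\to L$ uniformly on the cross-sections $S'\cap\{t=t_n\}$ as $n\to\infty$;
\item for almost every $\theta\in J$, we have $v(t+i\theta)\to L$ as $t\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a horizontal or vertical line \emph{good} if
\[
 |v(s_1)-v(s_2)|^2\le|s_1-s_2|\int_{[s_1,s_2]}|\nabla v|^2\,|ds|
\]
for all points $s_1,s_2$ of $S'$ on that line. By (S1), the continuity of $v$ on $S'$ and the Cauchy--Schwarz inequality, almost every line in either direction is good.

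Let $e_n$ be the energy of $v$ on $S\cap\{n<t<n+1\}$, so that $e_n\to0$. By Fubini's theorem there is a good vertical line $t=t_n\in(n,n+1)$ with $\int_J|\nabla v(t_n+i\theta)|^2\,d\theta\le e_n$. The oscillation of $v$ on $S'\cap\{t=t_n\}$ is then at most $(|J|e_n)^{1/2}$. For large $n$ the given path meets this cross-section, at parameter values which tend to $1$. This proves (1).

For almost every $\theta$, the horizontal line at height $\theta$ is good, is not the removed line, and satisfies $\int_T^\infty|\nabla v(\tau+i\theta)|^2\,d\tau<\infty$. For such $\theta$,
\[
 \sup_{n\le t\le n+1}|v(t+i\theta)-v(t_n+i\theta)|^2\le\int_n^{n+1}|\nabla v(\tau+i\theta)|^2\,d\tau\longrightarrow0 .
\]
Together with (1), this proves (2).
\end{proof}

To apply the lemma at a point $\zeta\in\cir$, we use the map
\[
 \lambda_\zeta(s)=\zeta\,\frac{e^s-1}{e^s+1},\qquad -\frac{\pi}{2}<\theta<\frac{3\pi}{2}.
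\]
It is one-to-one and conformal. It takes the strip $|\theta|<\pi/2$ onto $\disk$, the line $\theta=\pi/2$ into $\cir$, and the strip $\pi/2<\theta<3\pi/2$ onto the exterior of $\cir$ in the sphere. Moreover $\lambda_\zeta(s)\to\zeta$ if and only if $t\to\infty$. Non-tangential approach to $\zeta$ in $\disk$ means that, in addition, $\theta$ stays in a compact subinterval of $(-\pi/2,\pi/2)$.

The first application takes place on one side of $\Gamma$.

\begin{lemma}\label{le:Lindelof}
A function $h\in\Dh(A_j)$ has CNT limit $L$ at $p\in\Gamma$ if and only if $h\to L$ along some path in $A_j$ ending at $p$.
\end{lemma}

\begin{proof}
If $h$ has CNT limit $L$, take the preimage under $\phi_j$ of a radial segment ending at $\phi_j(p)$. Conversely, suppose that a path is given. For large $T$, Lemma \ref{le:length_area} applies to the harmonic function $v=h\circ\phi_j^{-1}\circ\lambda_{\phi_j(p)}$, with $J=(-\pi/2,\pi/2)$ and $S'=S$. Choose heights $\alpha<\beta$ for which conclusion (2) holds. Then $v\to L$ uniformly on the boundaries of the rectangles $[t_n,t_{n+1}]\times[\alpha,\beta]$, and hence on the rectangles themselves by the maximum principle. Since $\alpha$ and $\beta$ can be taken arbitrarily close to the endpoints of $J$, the function $h$ has CNT limit $L$ at $p$.
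\end{proof}

In the second application, the strip straddles $\Gamma$.

\begin{lemma}\label{le:crossing}
Let $u\in H^1(R)$ be continuous on $R\setminus\Gamma$, and let $p\in\Gamma$. If $u\to L$ along a path ending at $p$ in one of $\riem_1$, $\riem_2$, then $u\to L$ along a path ending at $p$ in the other.
\end{lemma}

\begin{proof}
Let $G=F\circ\lambda_{F^{-1}(p)}$ and $J=(-\pi/2,3\pi/2)$. For large $T$, the map $G$ is defined and quasiconformal on the half-strip $S$. It takes the part below the line $\theta=\pi/2$ into $\riem_1$, and the part above it into $\riem_2$. Thus $v=u\circ G$ is continuous off this line. By Theorem \ref{th:quasi_invariance}, $v$ is in $\Hloc(S)$ and has finite energy. A terminal part of the given path is the image under $G$ of a path which avoids the line and on which $t\to\infty$. By Lemma \ref{le:length_area}(2), $v\to L$ along horizontal half-lines both below and above $\theta=\pi/2$. Their images under $G$ are paths in $\riem_1$ and in $\riem_2$ ending at $p$.
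\end{proof}

\subsection{Transmission in quasicircles}

We now construct the transmission. Only the values of the given function near $\Gamma$ are used.

\begin{theorem}\label{th:collar}
There is a linear map $h\mapsto h_2$ from $\Dh(A_1)$ to $\Dh(\riem_2)$ such that
\begin{enumerate}
\item $D_{\riem_2}(h_2)\le CK^2D_{A_1}(h)$, where $C$ depends only on $a$;
\item for all $p\in\Gamma$ and $L\in\mathbb{C}$, $h_2$ has CNT limit $L$ at $p$ if and only if $h$ does.
\end{enumerate}
\end{theorem}

\begin{proof}
First we reflect. By Theorem \ref{th:quasi_invariance} and (S2), the function $v=h\circ F$ is in $H^1(\ann_1)$. Extend it to $\ann$ by (S3), so that $D_{\ann}(v)\le2KD_{A_1}(h)$, and let $c$ be its mean over $\ann$. Fix $\chi\in C_c^\infty(\ann)$ which equals $1$ near $\cir$, and set
\[
 w=\big(\chi\cdot(v-c)\big)\circ F^{-1}\ \text{ on }U,\qquad w=0\ \text{ on }R\setminus U .
\]
This function has compact support in $U$, is continuous on $\riem_1$, and equals $h-c$ at all points of $\riem_1$ near $\Gamma$. By Theorem \ref{th:quasi_invariance}, the product rule and (S2), we have $w\in H^1(R)$ and
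\begin{equation}\label{eq:energy}
 D_R(w)\le K D_{\ann}\big(\chi\cdot(v-c)\big)\le CK D_{\ann}(v)\le 2CK^2D_{A_1}(h),
\end{equation}
where $C$ depends only on $a$.

Next we project. Let $V$ be the closure of $C_c^\infty(\riem_2)$ in $H^1(R)$. Every $g\in V$ vanishes on $\riem_1$, so by (S2) its mean $m$ satisfies
\[
 |m|^2\operatorname{area}(\riem_1)\le\|g-m\|^2_{L^2(R)}\le CD_R(g).
\]
Hence $D_R^{1/2}$ is equivalent to the $H^1$ norm on $V$, and $\{dg:g\in V\}$ is a closed subspace of the space of $L^2$ one-forms. Let $g\in V$ be the function for which $dg$ is the orthogonal projection of $dw$ onto this subspace, and set
\[
 u=c+w-g\in H^1(R),\qquad h_2=u|_{\riem_2}.
\]
By (S4) we may take $h_2$ to be harmonic. It depends linearly on $h$, and $D_{\riem_2}(h_2)\le D_R(u)\le D_R(w)$. So (1) follows from \eqref{eq:energy}.

Finally, $u$ is continuous on $R\setminus\Gamma$, equals $h$ in $\riem_1$ near $\Gamma$, and equals $h_2$ in $\riem_2$. By Lemma \ref{le:crossing}, $h\to L$ along some path ending at $p$ if and only if the same is true of $h_2$. By Lemma \ref{le:Lindelof}, this is (2).
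\end{proof}

\begin{corollary}\label{co:null}
The null sets with respect to $\riem_1$ and with respect to $\riem_2$ are the same.
\end{corollary}

\begin{proof}
By symmetry, and by passing to compact subsets, it suffices to show that a compact set $I$ which is null with respect to $\riem_1$ is null with respect to $\riem_2$. Take $P$ from Theorem \ref{th:Beurling}(2) with $X=\phi_1(I)$, and apply Theorem \ref{th:collar} to $h=P\circ\phi_1$. Then $h_2$ has a CNT limit at no point of $I$. So $I$ is null with respect to $\riem_2$ by Lemma \ref{le:one_side}.
\end{proof}

We may therefore speak of null sets in $\Gamma$ without naming a side. The main result now follows. It contains Theorem 3.29 of \cite{SS_transmission} (in the numbering of the arXiv version), together with the existence and uniqueness statements on which that theorem depends.

\begin{theorem}\label{th:main}
Let $\Gamma$ be a quasicircle in a compact Riemann surface $R$, whose complement has two components $\riem_1$ and $\riem_2$. For each $h_1\in\Dh(\riem_1)$ there is exactly one $h_2\in\Dh(\riem_2)$ such that the CNT limits of $h_1$ and $h_2$ exist and agree outside a null set. The transmission operator
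\[
 \mathfrak{O}(\riem_1,\riem_2):\Dh(\riem_1)\to\Dh(\riem_2),\qquad h_1\mapsto h_2,
\]
is linear and bounded in the Dirichlet semi-norm, as is its inverse $\mathfrak{O}(\riem_2,\riem_1)$. Moreover, at every point of $\Gamma$ where one of $h_1$, $h_2$ has a CNT limit, the other has the same CNT limit.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:collar} to $h_1|_{A_1}$. The resulting $h_2$ depends linearly on $h_1$, satisfies $D_{\riem_2}(h_2)\le CK^2D_{\riem_1}(h_1)$, and has the pointwise property stated last. By Lemma \ref{le:one_side}, the common limits exist outside a null set. If $\tilde h_2$ is another solution, then $h_2-\tilde h_2$ has CNT limit $0$ outside a null set, so $\tilde h_2=h_2$ by the same lemma. Interchanging the two sides gives the bounded operator $\mathfrak{O}(\riem_2,\riem_1)$, and uniqueness shows that the two operators are inverse to each other.
\end{proof}

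\begin{remark}
Since $\phi_1$ and $\phi_2$ were chosen arbitrarily and independently, Lemma \ref{le:Lindelof} and Corollary \ref{co:null} show that neither the CNT limits above nor the null sets depend on the collar charts. Furthermore, by Theorems \ref{th:collar} and \ref{th:main}, the boundary values of a harmonic function of finite energy on any collar, on either side, are those of an element of $\Dh(\riem_1)$ and of an element of $\Dh(\riem_2)$. This recovers the description of the boundary values in \cite[Theorem 3.27]{SS_transmission}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AIM} Astala, K.; Iwaniec, T.; Martin, G. {\it Elliptic partial differential equations and quasiconformal mappings in the plane}. Princeton Mathematical Series 48, Princeton University Press, Princeton, 2009.

\bibitem{Brezis} Brezis, H. {\it Functional analysis, Sobolev spaces and partial differential equations}. Universitext, Springer, New York, 2011.

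\bibitem{Conway} Conway, J. B. {\it Functions of one complex variable II}. Graduate Texts in Mathematics 159, Springer, New York, 1995.

\bibitem{Courant} Courant, R. {\it Dirichlet's principle, conformal mapping, and minimal surfaces}. Interscience, New York, 1950.

\bibitem{Primer} El-Fallah, O.; Kellay, K.; Mashreghi, J.; Ransford, T. {\it A primer on the Dirichlet space}. Cambridge Tracts in Mathematics 203, Cambridge University Press, Cambridge, 2014.

\bibitem{FutamuraMizuta} Futamura, T.; Mizuta, Y. {\it Lindel\"of theorems for monotone Sobolev functions}. Ann. Acad. Sci. Fenn. Math. {\bf 28} (2003), 271--277.

\bibitem{HKM} Heinonen, J.; Kilpel\"ainen, T.; Martio, O. {\it Nonlinear potential theory of degenerate elliptic equations}. Oxford University Press, Oxford, 1993.

\bibitem{ManfrediVillamor} Manfredi, J. J.; Villamor, E. {\it Traces of monotone Sobolev functions}. J. Geom. Anal. {\bf 6} (1996), no. 3, 433--444.

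\bibitem{Matsuzaki} Matsuzaki, K. {\it Weil--Petersson curves and Dirichlet finite harmonic functions on Riemann surfaces}. arXiv:2503.02377.

\bibitem{Mazya} Maz'ya, V. {\it Sobolev spaces with applications to elliptic partial differential equations}. Second edition. Grundlehren der Mathematischen Wissenschaften 342, Springer, Heidelberg, 2011.

\bibitem{NagSullivan} Nag, S.; Sullivan, D. {\it Teichm\"uller theory and the universal period mapping via quantum calculus and the $H^{1/2}$ space on the circle}. Osaka J. Math. {\bf 32} (1995), no. 1, 1--34.

\bibitem{SS_sphere} Schippers, E.; Staubach, W. {\it Harmonic reflection in quasicircles and well-posedness of a Riemann--Hilbert problem on quasidisks}. J. Math. Anal. Appl. {\bf 448} (2017), no. 2, 864--884.

\bibitem{SS_transmission} Schippers, E.; Staubach, W. {\it Transmission of harmonic functions through quasicircles on compact Riemann surfaces}. Ann. Acad. Sci. Fenn. Math. {\bf 45} (2020), 1111--1134. arXiv:1810.02147.

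\bibitem{SS_overfare} Schippers, E.; Staubach, W. {\it Overfare of harmonic functions on Riemann surfaces}. New York J. Math. {\bf 31} (2025), 321--367. See also {\it A scattering theory of harmonic one-forms on Riemann surfaces}, arXiv:2112.00835.

\bibitem{WeiZinsmeister} Wei, H.; Zinsmeister, M. {\it Dirichlet spaces over chord-arc domains}. arXiv:2407.11577.

\bibitem{Weyl} Weyl, H. {\it The method of orthogonal projection in potential theory}. Duke Math. J. {\bf 7} (1940), 411--444.

\end{thebibliography}

\end{document}
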